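\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,color,framed}
\definecolor{shadecolor}{rgb}{0.95,0.95,0.88}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bt}{\mathbf{t}}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title{Correlation functions of the KdV hierarchy by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Bertola--Dubrovin--Yang formula for the $n$-point correlation functions of an arbitrary KdV tau-function. Starting from the bilinear identity alone, we read the formula off the partial fraction expansion of a rational function. The same argument yields the one-point function and a closed formula for all time derivatives of the wave function.
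\end{abstract}

{\small\noindent\textbf{Keywords.} KdV hierarchy; tau-function; bilinear identity; correlation function; partial fractions.}

\tableofcontents

\section{Introduction and results}

The Korteweg--de Vries (KdV) hierarchy consists of the commuting isospectral flows of the operator $L=\p_x^2+2u$, the first nontrivial one being $u_{t_1}=uu_x+\frac1{12}u_{xxx}$. Its solutions depend on the times $\bt=(t_0=x,t_1,t_2,\dots)$ and have the form $u=\p_x^2\log\tau$. In applications, for instance to intersection numbers on $\overline{\mathcal M}_{g,n}$, one wants to know all derivatives of $\log\tau$. M.~Bertola, B.~Dubrovin and D.~Yang \cite{BDY} expressed them through a single $2\times2$ matrix. The purpose of this note is to give a simpler proof of their theorem.

We keep the normalizations of \cite{BDY}. Put
\[
\vartheta(z;\bt)=\sum_{k\ge0}\frac{t_k\,z^{2k+1}}{(2k+1)!!},\qquad
[z^{-1}]=\Big(\frac{(2k-1)!!}{z^{2k+1}}\Big)_{k\ge0},\qquad
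\nabla(z)=\sum_{k\ge0}\frac{(2k+1)!!}{z^{2k+2}}\,\frac{\p}{\p t_k}.
\]
A \emph{tau-function} of the KdV hierarchy is a nonzero series $\tau\in\mathbb C[[\bt]]$ that satisfies the bilinear identity
\begin{equation}\label{hirota}
\res_{w=\infty}\ \tau(\bt-[w^{-1}])\,\tau(\tilde\bt+[w^{-1}])\,
e^{\vartheta(w;\bt)-\vartheta(w;\tilde\bt)}\,w^{2p}\,dw=0,\qquad p=0,1,2,\dots,
\end{equation}
coefficientwise in $\bt,\tilde\bt$. We allow $\tau(\mathbf 0)=0$, so our coefficient ring is $\B=\mathbb C[[\bt]][\tau^{-1}]$. The wave functions of $\tau$ and their matrix are
\begin{equation}\label{wave}
\psi(z)=\frac{\tau(\bt-[z^{-1}])}{\tau(\bt)}\,e^{\vartheta(z;\bt)},\qquad
\psi^*(z)=\psi(-z),\qquad
\Psi=\begin{pmatrix}\psi&\psi^*\\-\psi_x&-\psi^*_x\end{pmatrix}.
\end{equation}
We write $\R=\psi\psi^*$ and $\sigma_3=\operatorname{diag}(1,-1)$, and we usually suppress the argument $\bt$.

\begin{definition}
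For $n\ge1$ the \emph{generating function of $n$-point correlation functions} of $\tau$ is
\[
F_n(z_1,\dots,z_n)=\nabla(z_1)\cdots\nabla(z_n)\log\tau\ \in\ \B[[z_1^{-2},\dots,z_n^{-2}]].
\]
\end{definition}

\begin{shaded}
\begin{theorem}[Main Theorem of \cite{BDY}]\label{main}
For every tau-function of the KdV hierarchy, the three expressions
\begin{equation}\label{Theta}
\Theta(z)=z\,\Psi\sigma_3\Psi^{-1}
=\frac12\begin{pmatrix}-(\psi\psi^*)_x&-2\psi\psi^*\\2\psi_x\psi^*_x&(\psi\psi^*)_x\end{pmatrix}
=\frac12\begin{pmatrix}-\R_x&-2\R\\ \R_{xx}-2(z^2-2u)\R&\R_x\end{pmatrix}
\end{equation}
agree, and for all $n\ge2$
\begin{equation}\label{formula}
F_n(z_1,\dots,z_n)=-\frac1n\sum_{r\in S_n}
\frac{\Tr\big(\Theta(z_{r_1})\cdots\Theta(z_{r_n})\big)}{\prod_{j=1}^n(z_{r_j}^2-z_{r_{j+1}}^2)}
-\delta_{n,2}\,\frac{z_1^2+z_2^2}{(z_1^2-z_2^2)^2},
\qquad r_{n+1}:=r_1 .
\end{equation}
\end{theorem}
\end{shaded}

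\noindent The proof occupies Sections \ref{pre} and \ref{multi} and quotes no other result. Its idea is as follows. Over the even series in a variable $w$, the series $e^{-\vartheta}\psi$ and $-e^{-\vartheta}\psi_x$ form a basis of all series, and $\Theta(w)$ is the matrix of multiplication by $w$ in this basis. Up to the $\delta_{n,2}$ term, $F_n$ is the value at $w=z_1$ of a function of $w$ whose two coordinates are, by \eqref{hirota}, \emph{rational}. Formula \eqref{formula} comes from writing these coordinates as sums of their polar parts.

\begin{example}
For the tau-function $\tau=x$, which vanishes at the origin,
\[
\Theta(z)=\begin{pmatrix}-x^{-3}z^{-2}&-1+x^{-2}z^{-2}\\-z^2-x^{-2}-x^{-4}z^{-2}&x^{-3}z^{-2}\end{pmatrix},\qquad
\Tr\big(\Theta(z_1)\Theta(z_2)\big)=z_1^2+z_2^2-\frac{(z_1^2-z_2^2)^2}{x^2z_1^2z_2^2}.
\]
So \eqref{formula} gives $F_2=-(xz_1z_2)^{-2}$, in agreement with $\p_x^2\log x=-x^{-2}$.
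\end{example}

The argument has two by-products. The first is Theorem 1.2 of \cite{BDY}. The second is a closed form for the multi-point wave functions, which was left open in \cite[Sect.~7.1]{BDY}.

\begin{proposition}\label{extra}
For every tau-function of the KdV hierarchy and every $n\ge1$,
\begin{align}
F_1(z)&=\tfrac12\Tr\big(\Psi^{-1}\Psi_z\sigma_3\big)-\vartheta_z,\label{one}\\
\nabla(z_1)\cdots\nabla(z_n)\,\psi(w)&=\sum_{r\in S_n}
\frac{\big[\Theta(z_{r_1})\cdots\Theta(z_{r_n})\Psi(w)\big]_{11}}
{(z_{r_1}^2-z_{r_2}^2)\cdots(z_{r_{n-1}}^2-z_{r_n}^2)(z_{r_n}^2-w^2)}.\label{multiwave}
\end{align}
On the left of \eqref{multiwave}, the geometric series $\nabla(z)\vartheta(w)$ is summed to $w/(z^2-w^2)$.
\end{proposition}

\noindent This is proved in Section \ref{appl}.

\begin{remark}
Several proofs of \eqref{formula} are known. Besides the original one, there are proofs by matrix resolvents \cite{BDY2,DYZ}, and J.~Zhou's fermionic proof \cite{Zhou} of a more general formula for the KP hierarchy (see also \cite{ABDKS}). Cyclic sums of this kind appeared earlier, for linear ODEs, in the work of M.~Berg\`ere and B.~Eynard \cite{BE}. More recently, related formul\ae\ were derived by induction on the Sato Grassmannian in \cite[Sect.~6]{MV}, and from orthogonal polynomials, for Hermitian matrix models, in \cite{YZZ}. The approach closest to ours is the self-replication of kernels used by G.~Borot and B.~Eynard \cite{BoE1,BoE2}.
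\end{remark}

\begin{remark}
Our ingredients are classical. The function $f_\emptyset$ of Section \ref{multi} is the Cauchy--Baker--Akhiezer kernel \cite{GO,Bog} with its exponential factors removed. Shifting the times in \eqref{hirota} by $[z^{-1}]$ is the usual way to obtain Fay-type identities \cite{Tak}. Determining a function by its singularities is the standard method for Baker--Akhiezer functions \cite{Kr,DJKM}, and the passage from series in $w$ to pairs of series in $w^2$ is familiar from \cite{SW}. What we have not found in the literature is the use of this method on an $(n-1)$-fold derivative of the kernel at once, which leads directly to \eqref{formula}.
\end{remark}

\paragraph{Organization of the paper.}
Section \ref{pre} extracts from \eqref{hirota} the one fact that we need and proves \eqref{Theta}. Section \ref{multi} proves \eqref{formula}, and Section \ref{appl} proves Proposition \ref{extra}. Section \ref{further} compares the argument with the earlier ones.

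\section{Wave functions and the bilinear identity}\label{pre}

Call a series \emph{regular} if it belongs to the ring obtained from $\B[[w^{-1},z_1^{-1},\dots,z_n^{-1}]]$ by adjoining $w$, the $z_i$, and the $(z_i^2-z_j^2)^{-1}$ with $i\ne j$. A regular series is a Laurent series in $w^{-1}$ with finitely many positive powers of $w$, and it can be evaluated at $w=\pm z_i$. Below, a \emph{function} of $w$ means a regular series divided by a product of factors $w\pm z_i$. Thus it makes sense to speak of its poles and values at the points $\pm z_i$, and of its order at $w=\infty$. No convergence is involved.

To remove the exponentials, set
\[
D_k=e^{-\vartheta(w)}\circ\frac{\p}{\p t_k}\circ e^{\vartheta(w)}=\frac{\p}{\p t_k}+\frac{w^{2k+1}}{(2k+1)!!},
\]
\[
\phi(w)=\frac{\tau(\bt-[w^{-1}])}{\tau(\bt)},\qquad
\eta(w)=D_0\phi=w\phi+\phi_x,\qquad
T(w)=\frac{\tau(\bt+[z_1^{-1}]-[w^{-1}])}{\tau(\bt)}.
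\]
Let $W$ be the $\B[w^2]$-span of all the series $D_{k_1}\cdots D_{k_m}g$ with $m\ge0$, where $g=\phi$ or $g=(w+z_1)T$.

\begin{lemma}\label{bil}
If $f\in W$ and $h\in\{\phi,\eta\}$, then $f(w)h(-w)-f(-w)h(w)$ is a polynomial in $w$.
\end{lemma}

\begin{proof}
For $g=\phi$, identity \eqref{hirota} says that
\begin{equation}\label{product}
\tau(\bt)\,g(w;\bt)\,e^{\vartheta(w;\bt)}\cdot
\tau(\tilde\bt)\,\phi(-w;\tilde\bt)\,e^{-\vartheta(w;\tilde\bt)}
\end{equation}
contains no odd negative powers of $w$. This property survives if we replace $\bt$ by $\bt+[z_1^{-1}]$ and multiply by $z_1\sqrt{1-w^2/z_1^2}$, expanded in $z_1^{-1}$. Since
\[
e^{\vartheta(w;[z_1^{-1}])}=\exp\sum_{k\ge0}\frac{(w/z_1)^{2k+1}}{2k+1}=\sqrt{\frac{1+w/z_1}{1-w/z_1}},
\]
the result is \eqref{product} with $g=(w+z_1)T$.

For either choice of $g$, differentiate \eqref{product} in $\bt$ and $\tilde\bt$ and put $\tilde\bt=\bt$. The exponentials cancel, so $\big(D^\alpha(\tau g)\big)(w)\cdot\big(D^\beta(\tau\phi)\big)(-w)$ has no odd negative powers, for any monomials $D^\alpha,D^\beta$ in the $D_k$. By the Leibniz rule, $f(w)h(-w)$ is a $\B[w^2]$-linear combination of these products. Hence its odd part is a polynomial.
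\end{proof}

We have $\Psi=\Phi\,e^{\vartheta\sigma_3}$, where
\[
\Phi(w)=\begin{pmatrix}\phi(w)&\phi(-w)\\-\eta(w)&-\eta(-w)\end{pmatrix}.
\]
By Lemma \ref{bil}, $\det\Phi=\eta(w)\phi(-w)-\eta(-w)\phi(w)=2w+O(1)$ is an odd polynomial. Therefore $\det\Phi=2w$, and $\Phi^{-1}$ is a power series in $w^{-1}$. We take the first expression in \eqref{Theta} as the definition of $\Theta$, so that $\Theta=w\,\Phi\sigma_3\Phi^{-1}$.

Define the row of \emph{coordinates} of a function $f$ by
\begin{equation}\label{V}
\begin{aligned}
V[f]&=\big(f(w),\,f(-w)\big)\,\Phi(w)^{-1}\\
&=\frac1{2w}\Big(f(-w)\eta(w)-f(w)\eta(-w),\ \ f(-w)\phi(w)-f(w)\phi(-w)\Big).
\end{aligned}
\end{equation}
This row is even in $w$, and $V$ commutes with multiplication by even functions. Moreover:
\begin{itemize}
\item[(a)] $f$ is the first entry of $V[f]\,\Phi$, and $V[wf]=V[f]\,\Theta(w)$;
\item[(b)] if $f=O(w^{-1})$, then $V[f]=O(w^{-1})$;
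\item[(c)] if $f\in W$, then $V[f]$ is a polynomial in $w^2$.
\end{itemize}
Here (a) and (b) follow from the first line of \eqref{V}, and (c) from the second line and Lemma \ref{bil}.

\begin{proof}[Proof of \eqref{Theta}]
Multiplying out $z\Psi\sigma_3\Psi^{-1}$, with $\det\Psi=2z$, gives the second expression. In particular $\Theta$ is even. Since $\phi=1-w^{-1}\p_x\log\tau+O(w^{-2})$, the element
\[
(D_0^2+2u-w^2)\,\phi=\phi_{xx}+2w\phi_x+2u\phi
\]
of $W$ is $O(w^{-1})$. It vanishes by (a)--(c). Hence $\psi(z)$ and $\psi^*(z)$ solve $y_{xx}=(z^2-2u)y$, and so $\R_{xx}=2\psi_x\psi_x^*+2(z^2-2u)\R$. This gives the third expression.
\end{proof}

\section{Multi-point correlation functions}\label{multi}

For a subset $I\subset\{2,\dots,n\}$ define
\begin{equation}\label{fI}
f_I(w)=\prod_{i\in I}\big(\nabla(z_i)+c_i(w)\big)\ \frac{T(w)}{w-z_1},\qquad
c_i(w)=\frac{w}{z_i^2-w^2}-\frac{z_1}{z_i^2-z_1^2}.
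\end{equation}
The operator $\nabla(z_i)+c_i$ is $\nabla(z_i)$ conjugated by $e^{\vartheta(w)-\vartheta(z_1)}$. These operators commute, because the $c_i$ do not depend on $\bt$. Clearly $f_I=O(w^{-1})$, and $f_I$ can have poles only at $z_1$ and at $\pm z_i$, $i\in I$. We compute $f_{\{2,\dots,n\}}(z_1)$ in two ways.

\begin{lemma}\label{diag}
If $I\neq\emptyset$, then $f_I$ has no pole at $w=z_1$. For $n\ge2$,
\begin{equation}\label{value}
f_{\{2,\dots,n\}}(z_1)=F_n(z_1,\dots,z_n)+\delta_{n,2}\,\frac{z_1^2+z_2^2}{(z_1^2-z_2^2)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $T(z_1)=1$, the quotient $G=(T-1)/(w-z_1)$ is regular. By the chain rule, $G(z_1)=T'(z_1)=\nabla(z_1)\log\tau$. Now
\[
f_I=\prod_{i\in I}\big(\nabla(z_i)+c_i(w)\big)\,G+\frac{\prod_{i\in I}c_i(w)}{w-z_1},
\]
and both claims follow from $c_i(z_1)=0$ and $c_i'(z_1)=(z_1^2+z_i^2)/(z_1^2-z_i^2)^2$.
\end{proof}

\begin{lemma}\label{pf}
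The rows $V_I=V[f_I]$ are rational in $w^2$, with partial fraction expansions
\begin{equation}\label{rec}
V_\emptyset(w)=\frac{(-2z_1,\,0)\,\Phi(z_1)^{-1}}{z_1^2-w^2},\qquad\qquad
V_I(w)=\sum_{i\in I}\frac{V_{I\setminus\{i\}}(z_i)\,\Theta(z_i)}{z_i^2-w^2}\quad(I\ne\emptyset).
\end{equation}
\end{lemma}

\begin{proof}
Let $q=\prod_{i\in I\cup\{1\}}(z_i^2-w^2)$. The regular series $qf_I$ is obtained from $-(w+z_1)T\in W$ by applying the operators
\[
(z_i^2-w^2)\big(\nabla(z_i)+c_i\big)
=(z_i^2-w^2)\Big(\sum_{k\ge0}\frac{(2k+1)!!}{z_i^{2k+2}}\,D_k-\frac{z_1}{z_i^2-z_1^2}\Big),\qquad i\in I.
\]
The space $W$ is stable under $w^2$ and the $D_k$. So $qf_I$ is a finite linear combination, with scalars independent of $w$, of regular series whose coefficients in the variables $z_i$, $i\in I$, lie in $W$. By (c), the regular row $qV_I$ has no negative powers of $w$, hence is a polynomial in $w^2$. By (b), $V_I$ vanishes at $w=\infty$. Therefore
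\[
V_I(w)=\sum_{i\in I\cup\{1\}}\frac{C_i}{z_i^2-w^2},\qquad
C_i=V\big[(z_i^2-w^2)f_I\big]\Big|_{w=z_i}.
\]
By \eqref{V}, $C_i$ depends only on the values of $(z_i^2-w^2)f_I$ at $w=z_i$ and $w=-z_i$. There are three cases.
\begin{itemize}
\item If $i=1$ and $I=\emptyset$, this function is $-(w+z_1)T$, and the two values are $-2z_1$ and $0$.
\item If $i=1$ and $I\ne\emptyset$, both values are $0$, because $f_I$ has no pole at $\pm z_1$ (Lemma \ref{diag}).
\item If $i\in I$, write $f_I=(\nabla(z_i)+c_i)f_{I\setminus\{i\}}$. Neither $f_{I\setminus\{i\}}$ nor $\nabla(z_i)f_{I\setminus\{i\}}$ has a pole at $\pm z_i$, so the two values are those of $wf_{I\setminus\{i\}}$. By (a), $C_i=V_{I\setminus\{i\}}(z_i)\,\Theta(z_i)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Substituting \eqref{rec} into itself removes the elements of $\{2,\dots,n\}$ one at a time, in all possible orders:
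\[
V_{\{2,\dots,n\}}(w)=\sum_{r\in S_n,\ r_1=1}
\frac{(-2z_1,\,0)\,\Phi(z_1)^{-1}\,\Theta(z_{r_2})\cdots\Theta(z_{r_n})}
{(z_{r_1}^2-z_{r_2}^2)\cdots(z_{r_{n-1}}^2-z_{r_n}^2)(z_{r_n}^2-w^2)}.
\]
Put $w=z_1$, multiply on the right by $\Phi(z_1)$, and take the first entry. For any matrix $M$ we have
\[
2z\,\big[\Phi(z)^{-1}M\Phi(z)\big]_{11}
=z\Tr\big((1+\sigma_3)\,\Phi(z)^{-1}M\Phi(z)\big)
=\Tr\big(\Theta(z)M\big)+z\Tr M .
\]
So, by (a),
\[
f_{\{2,\dots,n\}}(z_1)=-\sum_{r\in S_n,\ r_1=1}
\frac{\Tr\big(\Theta(z_1)\Theta(z_{r_2})\cdots\Theta(z_{r_n})\big)
+z_1\Tr\big(\Theta(z_{r_2})\cdots\Theta(z_{r_n})\big)}
{\prod_{j=1}^n(z_{r_j}^2-z_{r_{j+1}}^2)}.
\]
By \eqref{value}, the left side is even in $z_1$. The denominators and $\Theta(z_1)$ are even too, so taking even parts in $z_1$ deletes the second term of each numerator. The remaining summand is invariant under cyclic rotation of $(r_1,\dots,r_n)$, so its sum over $r_1=1$ is $\frac1n$ times its sum over $S_n$. Comparing with \eqref{value} gives \eqref{formula}.
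\end{proof}

\section{Application to one-point functions and wave functions}\label{appl}

\begin{proof}[Proof of Proposition \ref{extra}]
By (a), the first formula in \eqref{rec} gives
\begin{equation}\label{fay}
T(w)=\frac{2z_1}{w+z_1}\,\big[\Phi(z_1)^{-1}\Phi(w)\big]_{11}.
\end{equation}
Differentiating at $w=z_1=z$, we get $F_1(z)=[\Phi^{-1}\Phi_z]_{11}-\frac1{2z}$. Since $\det\Phi=2z$, we have $\Tr(\Phi^{-1}\Phi_z)=1/z$. Hence $F_1=\frac12\Tr(\Phi^{-1}\Phi_z\sigma_3)$, which is \eqref{one} because $\Psi=\Phi e^{\vartheta\sigma_3}$.

To prove \eqref{multiwave}, replace \eqref{fI} by
\[
f_I=\prod_{i\in I}\Big(\nabla(z_i)+\frac{w}{z_i^2-w^2}\Big)\,\phi(w)
=e^{-\vartheta(w)}\prod_{i\in I}\nabla(z_i)\,\psi(w),\qquad I\subset\{1,\dots,n\}.
\]
Now $V_\emptyset=(1,0)$. For $I\ne\emptyset$ we have $f_I=O(w^{-1})$, because $\phi=1+O(w^{-1})$. The proof of Lemma \ref{pf} applies with $q=\prod_{i\in I}(z_i^2-w^2)$ and with $\phi\in W$ in place of $-(w+z_1)T$, and only its third case occurs. So the second formula in \eqref{rec} still holds. Substituting it into itself and using (a) gives \eqref{multiwave}.
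\end{proof}

The other entries of $\nabla(z_1)\cdots\nabla(z_n)\Psi(w)$ follow from \eqref{multiwave} by applying $-\p_x$ and $w\mapsto-w$.

\section{Further remarks}\label{further}

We list what each earlier route needs in order to pass from the definition \eqref{hirota} to Theorem \ref{main}.

\paragraph{The original proof.}
In \cite{BDY}, formula \eqref{one} is proved first, by a long residue computation. The case $n=1$ of \eqref{multiwave} is quoted from the literature. From these two facts the authors derive the two-point formula and a Lax equation for $\nabla(z)\Theta(w)$. They finish by induction on $n$, differentiating the right side of \eqref{formula} and regrouping the commutators in the sum over permutations.

\paragraph{Matrix resolvents.}
The treatments in \cite{BDY2,DYZ} avoid the one-point formula, because there $\tau$ is defined through its second logarithmic derivatives. One must construct the resolvent, show that this definition is consistent, and then pass from $2$ to $n$ points. To obtain the theorem for solutions of \eqref{hirota}, one also needs the equivalence of the two definitions of $\tau$, which amounts to the case $n=2$ of \eqref{formula}.

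\paragraph{Determinants.}
The route of \cite{Zhou} uses the Sato Grassmannian, the boson--fermion correspondence and Wick's theorem. The determinantal Fay identities, reviewed in \cite{EO}, can replace these. In both versions one must then extract connected parts from determinants, identify the kernel through \eqref{fay}, and convert cyclic products of scalar kernels into traces; see \cite{DYZ} for the relation between the two forms.

\paragraph{Self-replication.}
The method of \cite{BoE1,BoE2} rests on a quadratic differential equation for the kernel, a confluent form of Fay's identity, and applies it repeatedly to products of kernels. To reach Theorem \ref{main} this way, one has to derive that equation from \eqref{hirota}, carry out the induction, prove \eqref{fay}, and convert to traces. In Lemma \ref{pf}, the case $I=\emptyset$ is the differential Fay identity \eqref{fay}, and the case $|I|=1$ is the KdV form of self-replication. The point of our proof is that the argument for these two cases works unchanged for every $I$, and its output is already a product of matrices $\Theta$.

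\medskip

Thus the present proof uses no Lax equation, no Grassmannian or Fock space, no determinant larger than $2\times2$, and no separate treatment of $n=2$. The right side of \eqref{formula} is never differentiated, and it need not be known in advance.

\begin{thebibliography}{99}\small

\bibitem{ABDKS} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, KP integrability through the $x-y$ swap relation. arXiv:2309.12176.

\bibitem{BE} M.~Berg\`ere, B.~Eynard, Determinantal formulae and loop equations. arXiv:0901.3273.

\bibitem{BDY} M.~Bertola, B.~Dubrovin, D.~Yang, Correlation functions of the KdV hierarchy and applications to intersection numbers over $\overline{\mathcal M}_{g,n}$. Physica D 327 (2016), 30--57. arXiv:1504.06452.

\bibitem{BDY2} M.~Bertola, B.~Dubrovin, D.~Yang, Simple Lie algebras, Drinfeld--Sokolov hierarchies, and multi-point correlation functions. arXiv:1610.07534.

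\bibitem{Bog} L.\,V.~Bogdanov, Generalized Hirota bilinear identity and integrable $q$-difference and lattice hierarchies. Physica D 87 (1995), 58--63.

\bibitem{BoE1} G.~Borot, B.~Eynard, Tracy--Widom GUE law and symplectic invariants. arXiv:1011.1418.

\bibitem{BoE2} G.~Borot, B.~Eynard, Geometry of spectral curves and all order dispersive integrable system. SIGMA 8 (2012), 100.

\bibitem{DJKM} E.~Date, M.~Kashiwara, M.~Jimbo, T.~Miwa, Transformation groups for soliton equations. In: Nonlinear Integrable Systems---Classical Theory and Quantum Theory, World Scientific, 1983, 39--119.

\bibitem{DYZ} B.~Dubrovin, D.~Yang, D.~Zagier, On tau-functions for the KdV hierarchy. arXiv:1812.08488.

\bibitem{EO} B.~Eynard, S.~Oukassi, Hirota, Fay and geometry. arXiv:2401.08317.

\bibitem{GO} P.\,G.~Grinevich, A.\,Yu.~Orlov, Virasoro action on Riemann surfaces, Grassmannians, $\det\bar\partial_j$ and Segal--Wilson $\tau$-function. In: Problems of Modern Quantum Field Theory, Springer, 1989, 86--106.

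\bibitem{Kr} I.\,M.~Krichever, Methods of algebraic geometry in the theory of non-linear equations. Russian Math. Surveys 32:6 (1977), 185--213.

\bibitem{SW} G.~Segal, G.~Wilson, Loop groups and equations of KdV type. Publ. Math. IH\'ES 61 (1985), 5--65.

\bibitem{Tak} K.~Takasaki, Differential Fay identities and auxiliary linear problem of integrable hierarchies. arXiv:0710.5356.

\bibitem{YZZ} D.~Yang, J.~Zhao, J.~Zhou, On determinantal formulas for hermitian random matrices. arXiv:2606.11958.

\bibitem{Zhou} J.~Zhou, Emergent geometry and mirror symmetry of a point. arXiv:1507.01679.

\bibitem{MV} KdV for completed Masur--Veech volumes and the ADGZZ large genus conjecture for REL Zero. Preprint, arXiv:2612.23334.

\end{thebibliography}

\end{document}
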